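\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,dsfont,bm}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}
\biboptions{sort&compress}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathfrak{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bh}{\bm{h}}
\newcommand{\bl}{\bm{\ell}}
\newcommand{\hs}{\langle\bm{h}\rangle^{s}}
\newcommand{\one}{\mathds{1}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\begin{frontmatter}
\title{Polynomial minimax rates for the laws of point processes}
\author{Claude}
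\date{Autonomous unpublished manuscript}

\begin{abstract}
The empirical measure of $n$ independent realizations of a point process can approach its law more slowly than any power of $n$, even for a homogeneous Poisson process. We show that the law can nevertheless be learned at a polynomial rate without specifying a model. We introduce a smoothness condition of order $s$ on the Janossy densities of a process on $[0,1]^d$, and verify it for broad classes of Poisson, Cox, Hawkes, Gibbs and determinantal processes. Under this condition a single estimator, which needs no knowledge of $s$, attains the rate $n^{-s/(2s+d)+o(1)}$ in total variation and $n^{-s/(p(2s+d))+o(1)}$ in the Wasserstein distance of every order $p\geq1$. Both exponents are minimax. The first is the exponent for estimating the intensity alone, and it cannot be improved even when the process is known to be Poisson, Hawkes or Gibbs with H\"older parameters. The proof reduces the law of the process to a distribution on a finite alphabet of polynomial size. This reduction also yields goodness-of-fit tests for the whole law with the optimal separation exponent.
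\end{abstract}
\end{frontmatter}

\section{Introduction}

Replicated point patterns arise whenever an experiment that produces a random set of times or locations is repeated. The basic statistical question about them is how accurately the law of the process can be recovered from $n$ independent realizations. For a Poisson process this amounts to estimating the intensity, and an intensity of smoothness $s$ on $[0,1]^d$ is estimated at the classical rate $n^{-s/(2s+d)}$; see \cite{Kutoyants} for background. For Cox, Hawkes, Gibbs and determinantal processes the intensity does not determine the law. Unless a model is assumed, one has to estimate an infinite sequence of functions with an increasing number of arguments.

Huang, Jiang and Wang \cite{HJW} recently approached this problem through the empirical measure on the space of counting measures. They proved that its expected Wasserstein error is at most $\exp(-c\sqrt{\log n})$ when the number of points has an exponential tail. They also proved that the error is at least $\exp(-C\sqrt{\log n\log\log n})$ for a homogeneous Poisson process. The empirical measure therefore needs a sample size that is superpolynomial in the inverse accuracy, and the guarantees that it gives for tests and for generative models are equally slow. It is natural to ask whether this is the unavoidable price of working without a model.

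We show that it is not. We define a nonparametric class $\cP$ of laws, indexed by a smoothness $s>0$, which contains Poisson, Cox, Hawkes, Gibbs and determinantal processes under explicit conditions on their parameters (Theorem~\ref{thm:examples}). These conditions allow discontinuous kernels, such as those of the exponential Hawkes process and the hard-core process. Our main result (Theorems~\ref{thm:upper} and~\ref{thm:lower}) is that
\begin{equation}\label{eq:main}
\begin{aligned}
\inf_{\widetilde P_n}\sup_{P\in\cP}E\|\widetilde P_n-P\|_1&=n^{-\frac{s}{2s+d}+o(1)},\\
\inf_{\widetilde P_n}\sup_{P\in\cP}E\,W_p(\widetilde P_n,P)&=n^{-\frac{s}{p(2s+d)}+o(1)}\qquad(p\geq1),
\end{aligned}
\end{equation}
where $\|\cdot\|_1$ is the total variation norm and $W_p$ is any of the Wasserstein distances of \cite{HJW}. One estimator attains these rates for all $s$ and $p$. In terms of exponents, the whole law is thus no harder to estimate in total variation than the intensity is in $L^1$. For example, the same estimator converges in $W_1$ at the rate $n^{-1/2+o(1)}$ for the homogeneous Poisson process, and at least at the rate $n^{-1/4+o(1)}$ for the exponential Hawkes process. Within the Poisson, Hawkes and Gibbs models with H\"older parameters, no estimator that knows the model has a better exponent in total variation (Proposition~\ref{prop:models}).

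The polynomial rates for the law that we are aware of rely on a particular model. The closest are those of Baraud \cite{Baraud13,Baraud26}, who estimates the law of a determinantal process from independent copies in Hellinger distance. Minimax tests have been developed within the Poisson model \cite{IngsterKutoyants,Fromont}.

A second line of work concerns functions of dominating mixed smoothness, which are approximated well on hyperbolic crosses \cite{DTU}. Yserentant \cite{Yserentant} showed that electronic wave functions have regularity of this kind, and Theorem~\ref{thm:examples} is an analogous statement for point processes. Density estimation under mixed smoothness in a fixed dimension is studied in \cite{Cleanthous,Ding}. In particular, Ding et al.\ \cite{Ding} obtain rates in total variation and in $W_1$ that are sharp up to a power of $\log n$ proportional to the dimension. Such bounds cannot simply be summed over the number $m$ of points. Configurations with $m$ of order $\log n$ matter at polynomial accuracy, and for them even a factor $C^m$ changes the exponent. The idea that permutation symmetry reduces the dependence on $m$ appears in the approximation results of \cite{Weimar,Bachmayr,Lu}, the last of which uses symmetrized sparse grids. We need a version in $L^1$ in which all losses are $e^{o(m)}$, however large the smoothness constants are.

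The upper bound rests on two observations. First, after the window has been divided into a large but fixed number of cells, it suffices to keep the terms of a multiscale expansion in which only a small fraction of the points is resolved more finely than its cell. Second, by symmetry, the cells of $m$ points can be recorded in polynomially many ways. Together they reduce every law in $\cP$, with error $\varepsilon$, to a distribution on $\varepsilon^{-d/s-o(1)}$ letters (Theorem~\ref{thm:reduction}).

The lower bound in $W_p$ requires a different idea. In Euclidean space, smooth densities that are bounded below can be estimated with the same exponent in all $W_p$, and the lower bounds of \cite{NWB} for vanishing densities use components of small mass. With many points, a law in $\cP$ can have a very large number of components that are nearly disconnected and still carry substantial total mass. As a result, the elementary comparison of $W_p^p$ with total variation gives the exact exponent.

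Section~\ref{sec:smooth} introduces the distances and the class $\cP$. Section~\ref{sec:upper} contains the reduction, the upper bound and the examples, and Section~\ref{sec:lower} contains the lower bounds. Section~\ref{sec:further} treats goodness-of-fit tests for simple and composite hypotheses, two-sample tests, and a test of the Poisson hypothesis with unknown intensity. The verification of the examples is in the Appendix.

\section{Smoothness for point processes}\label{sec:smooth}

\subsection{Distances and Janossy densities}

Let $S=[0,1]^d$ with the Euclidean distance $\rho$, and write $|h|$ for the maximum norm of a vector $h$. Let $\N$ be the space of finite counting measures on $S$. The number of points of $\mu\in\N$ is $|\mu|$, the empty configuration is $\mathbf 0$, and $\N_m=\{\mu:|\mu|=m\}$. We fix a metric $D$ on $\N$ with the properties singled out in \cite[Condition 1]{HJW}.

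\begin{condition}\label{cond}
For configurations with equally many points, $D(\sum_i\delta_{x_i},\sum_i\delta_{y_i})$ is the minimum of $\sum_i\rho(x_i,y_{\pi(i)})$ over permutations $\pi$. Moreover, there are $c_D,C_D>0$ with
\[
c_D\bigl||\mu|-|\mu'|\bigr|\leq D(\mu,\mu')\leq C_D(|\mu|\vee|\mu'|),\qquad \mu,\mu'\in\N .
\]
\end{condition}

For $1\le p<\infty$, let $W_p$ be the Wasserstein distance of order $p$ between probability measures on $(\N,D)$.

The Janossy measure $J_{P,m}$ of a law $P$ is the symmetric measure on $S^m$ whose image under $x\mapsto\sum_i\delta_{x_i}$ is the restriction of $P$ to $\N_m$. Its total mass is $P(\N_m)$. Its Lebesgue density, when it exists, is the Janossy density $f_m$. The space $S^0$ is a single point of mass one, so $f_0=P(\{\mathbf 0\})$. We use the same correspondence for signed measures, and we identify symmetric subsets of $S^m$ with subsets of $\N_m$. The symbol $\|\cdot\|_1$ denotes both the $L^1$ norm and the total variation norm. Thus a signed measure with Janossy densities $f_m$ has norm $\sum_m\|f_m\|_1$.

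\subsection{Mixed differences}

Fix $s>0$ and put $r=\lfloor s\rfloor+1$. For a function $u$ on $S$ and an integer $\alpha\geq0$, let
\[
\Delta_h^\alpha u(x)=\sum_{i=0}^\alpha(-1)^{\alpha-i}\binom\alpha i u(x+ih)
\]
if $x$ and $x+\alpha h$ belong to $S$, and let $\Delta_h^\alpha u(x)=0$ otherwise. Only steps with $0<|h|\leq1$ need to be considered. For $\bh=(h_1,\dots,h_k)$ and $k\le m$, let $\Delta_{\bh}$ act on functions on $S^m$ by applying $\Delta^r_{h_i}$ in the variable $x_i$ for each $i\leq k$. Put $\langle\bh\rangle=|h_1|\cdots|h_k|$.

\begin{defin}
For $\lambda>0$ and $B,L\geq1$, the class $\cP=\cP(s,\lambda,B,L)$ consists of the laws that have Janossy densities satisfying
\begin{enumerate}[label=(S\arabic*)]
\item $\|f_m\|_1\leq Be^{-\lambda m}$ for all $m\geq0$;
\item $\|\Delta_{\bh}f_m\|_1\leq Be^{-\lambda m}L^k\hs$ for all $1\leq k\leq m$ and $\bh=(h_1,\dots,h_k)$.
\end{enumerate}
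\end{defin}

Assumption (S1) is the tail assumption of \cite{HJW}. Assumption (S2) allows $s$ derivatives in $L^1$ to be taken in each of $k$ points, at a cost $L$ per point. No smallness is required of $L$, and the densities may vanish or be unbounded.

From now on, $c$ and $C$ are positive constants that can change between occurrences. Unless stated otherwise, they may depend on $d,p,c_D,C_D$, on the parameters of $\cP$, and on auxiliary parameters that have been fixed. They never depend on $n$ or on $P\in\cP$.

\begin{lemma}\label{lem:WTV}
Let $n\geq3$, and suppose that each of the laws $P,Q$ either belongs to $\cP$ or is supported on $\{|\mu|\leq(\log n)^2\}$. Then
\[
C_D^{-p}\,W_p^p(P,Q)\leq\int|\mu|^p\,d|P-Q|(\mu)\leq(\log n)^{2p}\|P-Q\|_1+Cn^{-2}.
\]
\end{lemma}

\begin{proof}
Leave $P\wedge Q$ in place and couple $(P-Q)_+$ with $(P-Q)_-$ arbitrarily. The first inequality follows from $D^p(\mu,\mu')\leq C_D^p(|\mu|^p+|\mu'|^p)$. For the second, split the integral at $|\mu|=(\log n)^2$ and use (S1).
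\end{proof}

\section{Upper bounds for the minimax risk}\label{sec:upper}

\subsection{Local polynomial projections}

Partition $S$ into dyadic cubes of side $2^{-j}$, taken half-open except at the boundary of $S$. Let $\Pi_j$ be the orthogonal projection onto the functions that are polynomials of degree less than $r$ on each cube. These are the multiwavelet projections of \cite{Alpert}. By scaling, they are uniformly bounded on $L^1(S)$, and they converge strongly to the identity. Put $V_0=\Pi_0$, and $V_j=\Pi_j-\Pi_{j-1}=\Pi_j(\Id-\Pi_{j-1})$ for $j\geq1$.

We use Whitney's theorem in its averaged form \cite{DeVorePopov,DeVoreSharpley}. For every cube $I\subset S$ of side $t$ and every $u\in L^1(I)$, there is a polynomial $v$ of degree less than $r$ with
\[
\|u-v\|_{L^1(I)}\leq C(r,d)\,t^{-d}\int_{|h|\leq t}\int_{\{x\in I:\,x+rh\in I\}}|\Delta_h^ru(x)|\,dx\,dh .
\]
Summing over the cubes of side $2^{1-j}$ gives
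\begin{equation}\label{eq:whitney}
\|V_ju\|_1\leq C\,2^{jd}\int_{|h|\leq2^{1-j}}\|\Delta_h^ru\|_1\,dh,\qquad j\geq1 .
\end{equation}

Fix an integer $j_0\geq0$, and call the dyadic cubes of side $2^{-j_0}$ \emph{cells}. Let $U_0$ be the operator of averaging over cells, and define
\[
U_1=\Pi_{j_0}-U_0,\qquad U_\ell=V_{j_0+\ell-1}\quad(\ell\geq2).
\]
We separate $U_0$ from $U_1$ because $U_0$ has norm exactly one on $L^1$, so it can be applied in any number of variables at no cost. For a vector $\bl=(\ell_1,\dots,\ell_m)$ of nonnegative integers, let $U_{\bl}=U_{\ell_1}\otimes\dots\otimes U_{\ell_m}$ and $|\bl|_1=\sum_i\ell_i$, and let $k(\bl)$ be the number of nonzero entries.

\begin{lemma}\label{lem:blocks}
There is a constant $C_0=C_0(s,d)$ such that, with $\tau=C_0L(j_0+1)2^{-j_0(s\wedge1)}$, every $P\in\cP$ satisfies
\[
\|U_{\bl}f_m\|_1\leq Be^{-\lambda m}\,\tau^{k(\bl)}\,2^{-s|\bl|_1}.
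\]
Moreover, $f_m=\sum_{\bl}U_{\bl}f_m$ in $L^1(S^m)$.
\end{lemma}

\begin{proof}
In this proof $C$ depends only on $s$ and $d$. Operators acting on different variables commute. By Fubini's theorem we can therefore apply \eqref{eq:whitney} in one variable after another, and use the boundedness of $V_0$ where $j_i=0$. With (S1), (S2) and the symmetry of $f_m$, this gives
\begin{equation}\label{eq:V}
\|(V_{j_1}\otimes\dots\otimes V_{j_k}\otimes\Id)f_m\|_1\leq Be^{-\lambda m}\prod_{i=1}^kCL\,2^{-sj_i}
\end{equation}
for all $j_1,\dots,j_k\geq0$.

Let $j\leq j_0$, and let $v$ be a polynomial of degree less than $r$ on a dyadic cube $I$ of side $2^{-j}$. The Poincar\'e inequality on cells and the equivalence of norms on polynomials give
\[
\|v-U_0v\|_{L^1(I)}\leq C2^{-j_0}\|\nabla v\|_{L^1(I)}\leq C2^{j-j_0}\|v\|_{L^1(I)} .
\]
Thus $U_1=\sum_{j=0}^{j_0}[(\Id-U_0)\Pi_j]V_j$, where the operator in brackets has norm at most $C2^{j-j_0}$ on $L^1$. Insert this expansion into $U_{\bl}$ and use \eqref{eq:V}. A variable with $\ell_i=0$ contributes the factor $1$. A variable with $\ell_i=1$ contributes at most $CL\sum_{j\leq j_0}2^{j-j_0-sj}\leq\tau2^{-s}$. A variable with $\ell_i\geq2$ contributes at most $CL2^{-s(j_0+\ell_i-1)}\leq\tau2^{-s\ell_i}$. This proves the bound.

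The series therefore converges absolutely. Its partial sum over $\{0,\dots,t\}^m$ is $\Pi_{j_0+t-1}^{\otimes m}f_m$, which tends to $f_m$.
\end{proof}

We also need the kernel of $U_\ell$. The range of $U_\ell$ has an orthonormal basis obtained by rescaling a fixed finite family to the cubes of a partition $\mathcal I_\ell$. For $\ell=0$ the family is the constant function, and for $\ell=1$ it is an orthonormal basis of the polynomials of degree less than $r$ with mean zero. In both cases $\mathcal I_\ell$ consists of the cells. For $\ell\geq2$ the family is an orthonormal basis of the range of $V_1$, and $\mathcal I_\ell$ consists of the dyadic cubes of side $2^{-(j_0+\ell-2)}$. Hence
\begin{equation}\label{eq:kernel}
U_\ell(x,y)=\sum_{\psi\in\Psi_\ell}\sum_{I\in\mathcal I_\ell}\frac{\one_I(x)\one_I(y)}{\mathrm{vol}(I)}\,\psi(x)\psi(y),
\end{equation}
where $\Psi_0=\{1\}$, and each $\Psi_\ell$ consists of at most $c_0$ functions on $S$ bounded in absolute value by $c_0$. The constant $c_0\geq1$ depends only on $r$ and $d$, and not on $j_0$. Each cell contains at most $2^{d\ell}$ cubes of $\mathcal I_\ell$.

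\subsection{Truncation of the expansion}

For integers $K,T,M\geq0$, let
\[
\Gamma=\bigl\{(m,\bl):\ 0\leq m\leq M,\ \bl\in\{0,1,\dots\}^m,\ |\bl|_1\leq T,\ k(\bl)\leq K\bigr\}.
\]
For any law $P$ on $\N$, let $\cH P$ be the signed measure with Janossy densities
\begin{equation}\label{eq:H}
y\longmapsto\sum_{\bl:\,(m,\bl)\in\Gamma}\int_{S^m}U_{\bl}(x,y)\,J_{P,m}(dx),\qquad m\geq0 .
\end{equation}
These functions are symmetric because $\Gamma$ is invariant under permutations of the entries of $\bl$. The map $\cH$ is determined by the five integers $(r,j_0,K,T,M)$.

\begin{lemma}\label{lem:trunc}
Let $0<\delta<s\wedge1$ and $a=\lceil s/\lambda\rceil$. There are $j_0$ and $C$ such that, for every $T\geq1$, the choice $M=aT$, $K=\lfloor\delta T\rfloor$ gives
\[
\sup_{P\in\cP}\|P-\cH P\|_1\leq C\,2^{-(s-\delta)T},\qquad
\#\Gamma\leq(M+1)\,e^{2\delta(a+\log(1/\delta))T}.
\]
\end{lemma}

\begin{proof}
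By (S1), the orders $m>M$ contribute at most $Ce^{-\lambda M}\leq C2^{-sT}$. If $m\leq M$ and $(m,\bl)\notin\Gamma$, then $|\bl|_1>T$ or $k(\bl)>\delta T$. In either case
\[
1\leq2^{-(s-\delta)T}\,2^{(s-\delta)|\bl|_1}\,2^{sk(\bl)/\delta}.
\]
By Lemma~\ref{lem:blocks}, the omitted terms of order $m$ have total norm at most
\[
Be^{-\lambda m}2^{-(s-\delta)T}\sum_{\bl}(\tau2^{s/\delta})^{k(\bl)}2^{-\delta|\bl|_1}
=Be^{-\lambda m}2^{-(s-\delta)T}\Bigl(1+\frac{\tau2^{s/\delta}}{2^\delta-1}\Bigr)^m .
\]
Choose $j_0$ so large that the last fraction is at most $\lambda/2$. Summing over $m$ proves the first assertion.

There are $\binom mk\binom Tk\leq\binom Mk^2$ vectors $\bl$ of length $m$ with $k(\bl)=k$ and $|\bl|_1\leq T$. The second assertion follows from $\sum_{k\leq\delta T}\binom Mk\leq\delta^{-\delta T}(1+\delta)^M$.
\end{proof}

\subsection{Reduction to a finite alphabet}

If $\cK$ is a Markov kernel from $\N$ to a finite set $\cA$, we write $\cK P$ for the distribution of its output when the input has law $P$.

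\begin{theorem}\label{thm:reduction}
For every $\kappa>0$ there is a constant $C$ with the following property. For each $\varepsilon\in(0,1)$ there are a finite set $\cA$, a Markov kernel $\cK$ from $\N$ to $\cA$, and a linear map $\cR$ from $\ell^1(\cA)$ to the signed measures on $\N$, such that
\[
\#\cA\leq C\varepsilon^{-d/s-\kappa},\qquad\|\cR\|_{1\to1}\leq C\varepsilon^{-\kappa},\qquad
\sup_{P\in\cP}\|P-\cR\cK P\|_1\leq\varepsilon .
\]
Moreover, $\cR\cK$ is a map $\cH$ of the form \eqref{eq:H}, with $r$ and $j_0$ independent of $\varepsilon$ and with $K,T,M\leq C\log(2/\varepsilon)$.
\end{theorem}

\begin{proof}
Take the parameters of Lemma~\ref{lem:trunc}, with $\delta$ and $T$ to be chosen. A \emph{channel} is a tuple $\xi=(m,\bl,\psi_1,\dots,\psi_m)$ with $(m,\bl)\in\Gamma$ and $\psi_i\in\Psi_{\ell_i}$. Put $\psi_\xi(x)=\prod_i\psi_i(x_i)$. At most $K$ entries of $\bl$ are nonzero. Hence $|\psi_\xi|\leq c_0^K$, and the number $G$ of channels is at most $c_0^K\#\Gamma$.

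Number the cells. A box $R=I_1\times\dots\times I_m$ with $I_i\in\mathcal I_{\ell_i}$ is \emph{admissible} for $\xi$ if the cells containing $I_1,\dots,I_m$ have nondecreasing numbers. Such a sequence of cells is determined by its occupation numbers. Each channel therefore has at most $(M+1)^{2^{dj_0}}2^{dT}$ admissible boxes. Let $\cA$ consist of a blank letter and of all triples $(\xi,R,\sigma)$, where $R$ is admissible for $\xi$ and $\sigma=\pm1$.

The kernel $\cK$ encodes a randomly chosen coefficient by a random sign, a device familiar from locally private estimation \cite{DJW}. Given $\mu$, list its points as $x=(x_1,\dots,x_{|\mu|})$ in the order of their cells, and lexicographically within each cell. Draw a channel $\xi$ uniformly. If its order $m$ differs from $|\mu|$, output the blank. Otherwise output $(\xi,R,\sigma)$, where $R$ is the admissible box containing $x$, and $\sigma$ is a random sign with mean $c_0^{-K}\psi_\xi(x)$.

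The map $\cR$ sends the blank to zero. It sends $(\xi,R,\sigma)$ to the signed measure on $\N_m$ with Janossy density
\[
Gc_0^K\sigma\,\mathrm{Sym}(\one_R\psi_\xi)/\mathrm{vol}(R),
\]
where $\mathrm{Sym}$ averages over permutations of the $m$ variables. Thus $\|\cR\|_{1\to1}\leq Gc_0^{2K}$.

By \eqref{eq:kernel}, $\cR\cK\delta_\mu$ has the Janossy density $\mathrm{Sym}\sum_{\bl}U_{\bl}(x,\cdot)$, where the sum is over $(|\mu|,\bl)\in\Gamma$. The kernel $\sum_{\bl}U_{\bl}(x,y)$ is unchanged when the same permutation is applied to $x$ and $y$. Symmetrizing it in $y$ is therefore the same as symmetrizing it in $x$. It follows that $\cR\cK\delta_\mu=\cH\delta_\mu$, and integration gives $\cR\cK P=\cH P$ for every law $P$.

It remains to choose the parameters. Let $\kappa'>0$. Since $c_0$ and $a$ do not depend on $\delta$ or $j_0$, Lemma~\ref{lem:trunc} gives $Gc_0^{2K}\leq C2^{\kappa'T}$ whenever $\delta$ is small enough. Once $\delta$ is fixed, so is $j_0$, and $(M+1)^{2^{dj_0}}$ is a polynomial in $T$. Hence $\#\cA\leq C2^{(d+2\kappa')T}$. Let $T\geq1$ be the least integer for which the error bound of Lemma~\ref{lem:trunc} is at most $\varepsilon$. Then $2^T\leq C\varepsilon^{-1/(s-\delta)}$, and the theorem follows by taking $\kappa'$ and $\delta$ small.
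\end{proof}

\subsection{An upper bound}

Let $\eta_1,\dots,\eta_n$ be independent point processes with law $P$, where $n\geq3$. Let $\widehat P$ be the empirical measure of the first $\lfloor n/2\rfloor$ realizations, and let $\widehat P'$ be that of the others. We construct the estimator in two steps.

First, for each tuple $(r,j_0,K,T,M)$ of integers in $[0,(\log n)^2]$ with $r\geq1$, form the smoothed empirical measure $\cH\widehat P$. Normalize its positive part to a probability measure, and use $\delta_{\mathbf 0}$ if the positive part vanishes. This gives $O((\log n)^{10})$ candidates $Q_i$.

Second, select a candidate by the minimum distance method of \cite[Chapter 6]{DevroyeLugosi}. Let $A_{ij}\subset\N$ be the set on which the density of $Q_i$ exceeds that of $Q_j$. Let $\widetilde P_n$ be the first candidate $Q$ that minimizes $\max_{i,j}|Q(A_{ij})-\widehat P'(A_{ij})|$. This estimator depends only on the data.

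\begin{theorem}\label{thm:upper}
For every class $\cP=\cP(s,\lambda,B,L)$, every $p\geq1$ and every $\kappa>0$, there is a constant $C$ such that
\[
\sup_{P\in\cP}E\Bigl[\|\widetilde P_n-P\|_1+W_p^p(\widetilde P_n,P)\Bigr]\leq Cn^{-\frac s{2s+d}+\kappa}.
\]
\end{theorem}

\begin{proof}
We may assume that $n$ is large. Apply Theorem~\ref{thm:reduction} with $\varepsilon=n^{-s/(2s+d)}$. The resulting map $\cH=\cR\cK$ is among those used to form the candidates. The vector $\cK\widehat P$ is an average of independent random probability vectors with mean $\cK P$. Each coordinate of such a vector has variance at most its mean. The Cauchy--Schwarz inequality gives $E\|\cK\widehat P-\cK P\|_1\leq(\#\cA/\lfloor n/2\rfloor)^{1/2}$. Since $\varepsilon^{-d/s}/n=\varepsilon^2$ and $\varepsilon\geq n^{-1/2}$,
\[
E\|\cH\widehat P-P\|_1\leq\varepsilon+C\varepsilon^{1-3\kappa/2}\leq C\varepsilon n^{3\kappa/4}.
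\]
Taking the positive part does not increase the distance to $P$, and normalizing at most doubles it.

Put $Z=\max_{i,j}|\widehat P'(A_{ij})-P(A_{ij})|$. For every candidate $Q$,
\begin{align*}
\|\widetilde P_n-Q\|_1&=2\max_{i,j}|\widetilde P_n(A_{ij})-Q(A_{ij})|\\
&\leq4\max_{i,j}|Q(A_{ij})-\widehat P'(A_{ij})|\leq2\|Q-P\|_1+4Z .
\end{align*}
Hence $\|\widetilde P_n-P\|_1\leq3\min_i\|Q_i-P\|_1+4Z$. Hoeffding's inequality and a union bound, applied conditionally on $\widehat P$, give $EZ\leq C(\log n/n)^{1/2}$. Thus $E\|\widetilde P_n-P\|_1\leq C\varepsilon n^{3\kappa/4}$. All candidates are supported on $\{|\mu|\leq(\log n)^2\}$, so Lemma~\ref{lem:WTV} gives the bound for $W_p^p$.
\end{proof}

\subsection{Examples: Cox, Hawkes, Gibbs and determinantal processes}

For $\beta>0$, let $C^\beta$ be the space of functions on a cube whose derivatives of order $l=\lceil\beta\rceil-1$ are H\"older continuous with exponent $\beta-l$. For a function $u$ on $S$, put
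\[
\|u\|_{(s)}=\max_{0\leq\alpha\leq r}\ \sup_{0<|h|\le1}|h|^{-s\alpha/r}\|\Delta_h^\alpha u\|_1 .
\]
This norm is at most a constant times the $C^s$ norm, by Lemma~\ref{lem:holder} below. For $s\leq1$ it is also at most a constant times the norm of bounded variation.

\begin{defin}
A kernel $g$ on $S\times S$ is \emph{$s$-regular} if one of the following holds:
\begin{enumerate}[label=(R\arabic*)]
\item $g\in C^{2s}(S\times S)$;
\item $s=1/2$ and $g(x,y)=\varphi(y-x)$, where $\varphi\in L^1(\mathbb R^d)$ has bounded variation, that is, $\sup_{h\neq0}\|\varphi(\cdot+h)-\varphi\|_1/|h|<\infty$.
\end{enumerate}
\end{defin}

We use the branching description of Hawkes processes \cite{HawkesOakes}, and allow the baseline $\nu\geq0$ to be a random function on $S$. Given $\nu$, immigrants form a Poisson process with intensity $\nu$. Every point $x$, in every generation, independently produces a Poisson process of children on $S$ with intensity $g(x,\cdot)\geq0$. The process consists of all generations. The case $g=0$ gives Cox and Poisson processes. The case $d=1$, with $g(x,y)=0$ for $y\leq x$, gives the linear Hawkes process started at time zero. Spatio-temporal Hawkes processes are obtained by treating the first coordinate as time.

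\begin{theorem}\label{thm:examples}
Each of the following laws belongs to $\cP(s,\lambda,B,L)$, for constants $\lambda,B,L$ that depend only on $s$, $d$, and bounds for the quantities in the hypotheses.
\begin{enumerate}[(i)]
\item The Cox or Hawkes process with $E\exp(a_0\|\nu\|_{(s)})<\infty$ for some $a_0>0$, and with an $s$-regular kernel satisfying $\sup_x\int_Sg(x,y)\,dy\leq g_*<1$.
\item The Gibbs process with Janossy densities
\[
f_m(x)=\frac1{Z\,m!}\prod_{i}\nu(x_i)\prod_{i<j}g(x_i,x_j),
\]
where $Z$ is the normalizing constant, $0\leq\nu\in C^s(S)$, and $g$ is a symmetric $s$-regular kernel with values in $[0,1]$ such that $g(x,y)\leq g_*<1$ whenever $|x-y|\leq R_0$, for some $R_0>0$.
\item The determinantal process with correlation functions $\det[g(x_i,x_j)]_{i,j\leq m}$, where $g\in C^{2s}(S\times S)$ need not be Hermitian.
\end{enumerate}
\end{theorem}

The proof is given in the Appendix. We record the resulting upper bounds for the risk of $\widetilde P_n$ in total variation and in $W_1$.

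For the homogeneous Poisson process and for determinantal processes with infinitely differentiable kernels, every $s$ is allowed, and the bound is $n^{-1/2+o(1)}$. For a subcritical Hawkes process on $[0,1]$ with constant baseline and a kernel of bounded variation, (R2) gives $n^{-1/4+o(1)}$. For the planar Strauss and hard-core processes, (R2) holds after $\varphi$ is set to zero outside $[-1,1]^2$, and the bound is $n^{-1/6+o(1)}$.

For a shot-noise Cox process, $\nu=\sum_z\varphi(\cdot-z)$, where $z$ runs over a homogeneous Poisson process on $\mathbb R^d$. If $z\mapsto\|\varphi(\cdot-z)\|_{(s)}$ is bounded and integrable, Campbell's formula gives the exponential moment in (i). This covers the Thomas process for every $s$, and the Mat\'ern cluster process for $s=1$.

\section{Lower bounds for the minimax risk}\label{sec:lower}

We use the following consequence of the Varshamov--Gilbert lemma and a Fano-type inequality \cite[Lemma 2.9 and Theorem 2.5]{Tsybakov}. Here $\mathrm{KL}$ is the Kullback--Leibler divergence.

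\begin{proposition}\label{prop:fano}
There is an absolute constant $c_*>0$ with the following property. Let $N\geq8$, and let $P_\omega$, $\omega\in\{-1,1\}^N\cup\{0\}$, be laws with $n\,\mathrm{KL}(P_\omega,P_0)\leq c_*N$. Suppose that a metric satisfies $\mathrm{dist}(P_\omega,P_{\omega'})\geq t$ whenever $\omega$ and $\omega'$ differ in at least $N/8$ coordinates. Then every estimator $\widetilde P$ based on $n$ independent observations satisfies $\max_\omega E_\omega\,\mathrm{dist}(\widetilde P,P_\omega)\geq c_*t$.
\end{proposition}

\subsection{Laws with many bottlenecks}

Fix integers $q\geq1$ and $m>2q$. For $z\in\mathbb R^{dm}$, put
\[
F(z)=\sum_{j=1}^{dm}\cos^2(\pi z_j).
\]
For a large integer $b$, tile $S^m$ by $b^{dm}$ cubes of side $1/b$. The symmetric function $F(bx)$ vanishes at the centers of these cubes and is at least $1$ on their boundaries.

Permutations of the $m$ points act on the cubes, and $\binom{b^d}m$ orbits have the full size $m!$. Let $N=\lfloor\frac12\binom{b^d}m\rfloor$, which is of order $b^{dm}$. Choose $2N$ full orbits, and denote the unions of their cubes by $O_1^\pm,\dots,O_N^\pm$. Let $\chi:\mathbb R\to[0,1]$ be smooth, with $\chi(0)=1$ and $\chi=0$ on $[1/4,\infty)$. For $\omega\in\{-1,0,1\}^N$, define
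\begin{equation}\label{eq:family}
f^\omega(x)=c_1b^{-2qs}\bigl(F(bx)-\tfrac12\bigr)^{2q}
+c_2b^{-ms}\chi(F(bx))\sum_{v=1}^N\omega_v\bigl(\one_{O_v^+}-\one_{O_v^-}\bigr)(x),
\end{equation}
where $c_2=4^{-2q}c_1/2$. The function $f^\omega$ is symmetric and nonnegative, and its integral does not depend on $\omega$. Let $P_\omega$ have Janossy density $f^\omega$ of order $m$, and let it put its remaining mass on $\mathbf 0$.

The first term of \eqref{eq:family} vanishes to order $2q$ on a closed surface in every cube. Its amplitude $b^{-2qs}$ is much larger than the amplitude $b^{-ms}$ of the perturbation.

\begin{lemma}\label{lem:family}
If $c_1>0$ is small enough, the following hold for all large $b$, with constants independent of $b$.
\begin{enumerate}[(a)]
\item $P_\omega\in\cP$ for every $\omega$.
\item If $\omega$ and $\omega'$ differ in at least $N/8$ coordinates, then both $\|P_\omega-P_{\omega'}\|_1$ and $W_p^p(P_\omega,P_{\omega'})$ are at least $c\,b^{-ms(1+p/(2q))-p}$.
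\item There is a number $\theta$ with $0<\theta\leq Cb^{-2(m-q)s}$ such that, for all $\omega$ and $\omega'$,
\[
\int\frac{dP_\omega}{dP_0}\frac{dP_{\omega'}}{dP_0}\,dP_0=1+\frac\theta N\sum_{v=1}^N\omega_v\omega'_v .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $u$ has bounded derivatives up to order $rm$, then
\begin{equation}\label{eq:scaled}
|\Delta_{\bh}[u(b\,\cdot)]|\leq C\prod_{i\leq k}(1\wedge b|h_i|)^r\leq Cb^{ks}\hs .
\end{equation}
The function $F$ is a sum of functions of single points. Hence $(F-\frac12)^{2q}$ is a sum of terms that each involve at most $2q$ points, and its mixed difference vanishes when $k>2q$. By \eqref{eq:scaled}, the mixed differences of the first term of \eqref{eq:family} are at most $Cc_1\hs$.

The second term has the form $c_2b^{-ms}u(bx)$. The derivatives of $u$ are bounded uniformly in $b$ and $\omega$, because $\chi(F)$ vanishes near the boundaries of the cubes. Since $k\leq m$, the same bound $Cc_1\hs$ follows. Also $f^\omega\leq Cc_1$. Thus $P_\omega$ is a law satisfying (S1) and (S2) when $c_1$ is small.

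(b) For each $v$ with $\omega_v\neq\omega_v'$, choose the one of $O_v^\pm$ on which $f^\omega\geq f^{\omega'}$. Let $O$ be the union of the chosen sets, and let $A=\{x\in O:F(bx)<1/2\}$. The set $O$ contains a fixed fraction of all cubes, so
\[
P_\omega(A)-P_{\omega'}(A)\geq c_3b^{-ms}.
\]
This proves the bound in total variation.

Put $t=c_4b^{-ms/(2q)}$, and let $A'$ be the set of configurations at $D$-distance less than $t/b$ from $A$. For large $b$ we have $t/b<c_D$. By Condition~\ref{cond}, a configuration in $A'$ then has $m$ points, and it can be labeled as $y\in S^m$ with $\sum_i\rho(x_i,y_i)<t/b$ for some $x\in A$. On the segment from $x$ to $y$ we have $F(b\,\cdot)<\frac12+Ct<1$, so $y$ lies in the same cube as $x$. Consequently $\frac12\leq F(by)<\frac12+Ct$ on $A'\setminus A$. On this set $f^{\omega'}\leq c_1(Ct)^{2q}$, which is at most $c_3b^{-ms}/2$ if $c_4$ is small.

Every coupling of $P_\omega$ and $P_{\omega'}$ therefore puts mass at least
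\[
P_\omega(A)-P_{\omega'}(A')\geq c_3b^{-ms}/2
\]
on $A\times(\N\setminus A')$. Since $D\geq t/b$ on this set, the bound for $W_p^p$ follows.

(c) We have $dP_\omega/dP_0=1+\sum_v\omega_vu_v$, where the functions $u_v$ have disjoint supports and mean zero under $P_0$. By periodicity they have a common second moment, which we call $\theta/N$. On their supports $f^0\geq cb^{-2qs}$, so $\theta\leq Cb^{-2ms}b^{2qs}$.
\end{proof}

\subsection{A lower bound}

\begin{theorem}\label{thm:lower}
For every class $\cP$, every $p\geq1$ and every $\kappa>0$, all estimators $\widetilde P$ based on $n$ realizations satisfy, for large $n$,
\[
\sup_{P\in\cP}E\|\widetilde P-P\|_1\geq n^{-\frac s{2s+d}-\kappa},\qquad
\sup_{P\in\cP}E\,W_p(\widetilde P,P)\geq n^{-\frac s{p(2s+d)}-\kappa}.
\]
Consequently, \eqref{eq:main} holds.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:family}(c), $\mathrm{KL}(P_\omega,P_0)\leq\log(1+\theta)\leq\theta$. The condition $n\theta\leq c_*N$ holds for $b=\lceil Cn^{1/((2s+d)m-2qs)}\rceil$ with $C$ large. The separation in Lemma~\ref{lem:family}(b) is then at least $cn^{-e}$, where
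\[
e=\frac{ms(1+p/(2q))+p}{(2s+d)m-2qs}.
\]
Proposition~\ref{prop:fano} gives the lower bounds $cn^{-e}$ in total variation and $cn^{-e/p}$ in $W_p$. If we let first $m\to\infty$ and then $q\to\infty$, the exponent $e$ tends to $s/(2s+d)$. Fixing suitable $q$ and $m$ proves the two inequalities. The matching upper bounds follow from Theorem~\ref{thm:upper} and Jensen's inequality.
\end{proof}

\subsection{Examples: known models}

The next result shows that the exponent in total variation is already forced by each of three standard models. By Theorem~\ref{thm:examples}, each of them is contained in a class $\cP(s,\lambda,B,L)$.

\begin{proposition}\label{prop:models}
Let $A_0$ be large enough, depending on $s$ and $d$. For large $n$, the minimax risk in total variation is at least $cn^{-s/(2s+d)}$ over each of the following families:
\begin{enumerate}[(i)]
\item Poisson processes whose intensity satisfies $\|\nu\|_{C^s}\leq A_0$;
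\item Hawkes processes with $\nu=1$, $0\leq g\leq3/4$ and $\|g\|_{C^{2s}}\leq A_0$, where $g(x,y)=0$ unless the first coordinate of $y$ exceeds that of $x$;
\item Gibbs processes with $\nu=1$, $0\leq g\leq3/4$ and $\|g\|_{C^{2s}}\leq A_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $u_\omega$ be a sum of $N$ disjointly supported copies of a smooth bump, with width of order $1/b$, height $t=cN^{-s/d}$ and signs $\omega_v$. In (i), take $N=b^d$ bumps on $S$. In (ii) and (iii), take $N=b^{2d}$ bumps on $I\times I'$, where $I=[0,1/4]^d$ and $I'=[3/4,1]^d$. Then $u_\omega$ is bounded in $C^s$ in the first case and in $C^{2s}$ in the other two. The three families of parameters are
\[
\nu=1+u_\omega,\qquad g=g_0+u_\omega,\qquad g(x,y)=\tfrac12e^{u_\omega(x,y)+u_\omega(y,x)} .
\]
Here $g_0$ is a fixed smooth kernel with values in $[0,1/2]$. It equals $1/2$ on $I\times I'$, and it vanishes unless the first coordinate of $x$ is below $1/2$ and that of $y$ is above $1/2$.

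In the three cases the parameters are recovered from the law by
\[
\nu=\frac{f_1}{f_0},\qquad 1+g(x,y)=\frac{2f_2(x,y)}{f_1(x)}\ \text{ on }I\times I',\qquad g=\frac{2f_2}{f_0};
\]
see \eqref{eq:forest} for the second formula. The denominators are at least $e^{-2}$ and the ratios are bounded. Therefore $\|P_\omega-P_{\omega'}\|_1\geq c\|u_\omega-u_{\omega'}\|_1$. This is at least $ct$ when $\omega$ and $\omega'$ differ in at least $N/8$ coordinates.

We claim that $\mathrm{KL}(P_\omega,P_0)\leq Ct^2$. The divergence between Poisson laws with intensities $\nu$ and $\nu'$ is at most $\int(\nu-\nu')^2/\nu'$, which settles (i). In (ii), the points $x_i$ with first coordinate below $1/2$ form a unit Poisson process. Given these, the other points form a Poisson process with intensity $1+\sum_ig(x_i,\cdot)$, and the same inequality applies.

In (iii), $dP_\omega/dP_0$ is proportional to $e^{Y}$ with $|Y(\mu)|\leq t|\mu|^2$. Let $Q_z$ be the Gibbs law with $zu_\omega$ in place of $u_\omega$, for $0\le z\le1$. Then $Q_z(\N_m)\leq1/m!$, and so
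\[
\mathrm{KL}(P_\omega,P_0)=\int_0^1z\,\mathrm{Var}_{Q_z}(Y)\,dz\leq Ct^2 .
\]
Proposition~\ref{prop:fano}, with $N$ of order $n^{d/(2s+d)}$, completes the proof.
\end{proof}

\begin{remark}
Our results determine exponents; the size of the factor $n^{o(1)}$ in \eqref{eq:main} remains open. Optimality in $W_p$ is asserted over $\cP$, and not within each model. Narrower models, such as those with translation-invariant kernels, may also admit faster estimators in total variation. Processes whose counts have no exponential moment, such as log-Gaussian Cox processes, are excluded by (S1).
\end{remark}

\section{Further implications}\label{sec:further}

Theorem~\ref{thm:reduction} transfers tests for discrete distributions to point processes. We use the following results, in which $C$ is an absolute constant. They are usually stated for error probability $1/3$, and the factor $\log(1/\gamma)$ comes from a majority vote.

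\begin{proposition}[\cite{VV,CDVV}]\label{prop:discrete}
Let $\pi,\pi'$ be distributions on $N$ letters, and let $t,\gamma\in(0,1/2)$. One can test $\pi=\pi'$ against $\|\pi-\pi'\|_1\geq t$, with both error probabilities at most $\gamma$, using
\begin{enumerate}[(a)]
\item $CN^{1/2}t^{-2}\log(1/\gamma)$ draws from $\pi$, if $\pi'$ is known;
\item $C\max(N^{1/2}t^{-2},N^{2/3}t^{-4/3})\log(1/\gamma)$ draws from each distribution, if both are unknown.
\end{enumerate}
\end{proposition}

Let $\mathrm{sep}(P,Q)$ denote either $\|P-Q\|_1$ or $W_p^p(P,Q)$, and put $\zeta=2s/(4s+d)$.

\begin{theorem}\label{thm:tests}
Fix $\kappa>0$ and $\gamma\in(0,1/4)$, and let $\varepsilon_n=n^{-\zeta+\kappa}$. For large $n$, each of the following problems admits a randomized test, based on $n$ realizations from $P$, whose error probabilities are both at most $\gamma$.
\begin{enumerate}[(i)]
\item \emph{Goodness of fit.} The null hypothesis is $P\in\cP_0$, where $\cP_0\subset\cP$ is a given family that contains an $n^{-2}$-net for $\|\cdot\|_1$ with at most $e^{(\log n)^2}$ elements. The alternative is that $P\in\cP$ and $\mathrm{sep}(P,Q)\geq\varepsilon_n$ for all $Q\in\cP_0$.
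\item \emph{Two samples}, for $s\geq d/4$. An independent sample of size $n$ from an unknown law $Q$ is also observed. The null hypothesis is $P=Q$. The alternative is that $P,Q\in\cP$ and $\mathrm{sep}(P,Q)\geq\varepsilon_n$.
\item \emph{The Poisson hypothesis}, for $s\geq d/4$. The null hypothesis is that $P$ is Poisson with an arbitrary finite intensity measure. The alternative is that $P\in\cP$ and $\mathrm{sep}(P,Q)\geq\varepsilon_n$ for every Poisson law $Q$.
\end{enumerate}
Conversely, let $\varepsilon_n=n^{-\zeta-\kappa}$. Then for every large $n$ there is no such test in (ii), and there is a law $P_0\in\cP$ for which there is none in (i) with $\cP_0=\{P_0\}$.
\end{theorem}

\begin{proof}
We may assume that $\kappa<\zeta$. Put $\varepsilon=n^{-\zeta+\kappa/2}$. By Lemma~\ref{lem:WTV}, laws $P,Q\in\cP$ with $\mathrm{sep}(P,Q)\geq\varepsilon_n$ satisfy $\|P-Q\|_1\geq3\varepsilon$ for large $n$. Choose $\kappa'>0$ so small that $\varepsilon^{-1/\zeta-5\kappa'}\leq n^{1-c}$ for some $c>0$. Apply Theorem~\ref{thm:reduction} with $\varepsilon$ and $\kappa'$. For such laws $\|\cR\cK(P-Q)\|_1\geq\|P-Q\|_1/3$, and hence
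\begin{equation}\label{eq:embed}
\|\cK P-\cK Q\|_1\geq c\,\varepsilon^{\kappa'}\|P-Q\|_1 .
\end{equation}
Take $N=\#\cA$ and $t=c\varepsilon^{1+\kappa'}$ in Proposition~\ref{prop:discrete}. Since $1/\zeta=2+d/(2s)$, we have $N^{1/2}t^{-2}\leq C\varepsilon^{-1/\zeta-3\kappa'}$. If $s\geq d/4$, then $N^{2/3}t^{-4/3}$ obeys the same bound. Passing every observation through $\cK$ and applying Proposition~\ref{prop:discrete}(b) proves (ii).

For (i), test $\cK P=\cK Q$ for each $Q$ in the net, with error probabilities at most $\frac\gamma2e^{-(\log n)^2}$. Accept the null hypothesis if at least one of these tests accepts. Under the alternative, a union bound controls the error. Under the null hypothesis, some $Q$ in the net satisfies $\|P^{\otimes n}-Q^{\otimes n}\|_1\leq1/n$, so its test accepts with probability at least $1-\gamma/2-1/n$.

For (iii), let $q=\lceil\varepsilon^{-2\kappa'}\rceil$. Let $P^{(q)}$ be the law obtained by superposing $q$ independent realizations from $P$ and retaining each point independently with probability $1/q$. One half of the sample provides draws from $P$, and the other half provides at least $cn/q$ draws from $P^{(q)}$. By the choice of $\kappa'$, these suffice to compare $\cK P$ and $\cK P^{(q)}$ by Proposition~\ref{prop:discrete}(b). If $P$ is Poisson, then $P^{(q)}=P$, so the level is correct.

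Now let $P$ belong to the alternative. Its intensity is
\[
\nu(x)=\sum_{m\ge1}m\int_{S^{m-1}}f_m(x,y)\,dy,
\]
and it satisfies $\|\nu\|_1\leq C$ and $\|\Delta_h^r\nu\|_1\leq C|h|^s$. The Poisson law $Q$ with this intensity has Janossy densities $e^{-\int\nu}\nu^{\otimes m}/m!$. After enlarging $B$ and $L$ at the start of the proof, we therefore have $Q\in\cP$, and \eqref{eq:embed} applies.

The law of the $1/q$-thinning of a fixed configuration $\mu$ differs from the signed measure
\[
\Bigl(1-\frac{|\mu|}q\Bigr)\delta_{\mathbf 0}+\frac1q\int_S\delta_{\delta_x}\,\mu(dx)
\]
by at most $2|\mu|^2/q^2$ in norm, as one sees by considering zero, one, and at least two retained points. This signed measure has the same integral under $P$ and $Q$, because their intensities agree. Superposing $q$ independent copies multiplies the distance between two laws by at most $q$, and $Q^{(q)}=Q$. Lemma~\ref{lem:WTV} thus gives
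\[
\|P^{(q)}-Q\|_1\leq\frac2q\int|\mu|^2\,d|P-Q|\leq\frac2q\bigl((\log n)^4\|P-Q\|_1+Cn^{-2}\bigr).
\]
For large $n$ this is at most half of the right side of \eqref{eq:embed}. Since $\cK$ is a contraction, $\|\cK P-\cK P^{(q)}\|_1\geq t$. This proves (iii).

For the converse, use the laws of Lemma~\ref{lem:family}, and let $\overline P$ be the average of $P_\omega^{\otimes n}$ over $\omega\in\{-1,1\}^N$. By part (c) of that lemma, with $\omega,\omega'$ independent and uniform,
\[
\int\Bigl(\frac{d\overline P}{dP_0^{\otimes n}}\Bigr)^2dP_0^{\otimes n}
=E\Bigl(1+\frac\theta N\sum_v\omega_v\omega'_v\Bigr)^n\leq\cosh^N\Bigl(\frac{n\theta}N\Bigr)\leq e^{n^2\theta^2/(2N)} .
\]
For $b=\lceil Cn^{1/((2s+d/2)m-2qs)}\rceil$ with $C$ large, the right side is less than $2$. Then $\|\overline P-P_0^{\otimes n}\|_1<1$, so the two error probabilities of any test add up to more than $1/2$. By part (b), $\mathrm{sep}(P_\omega,P_0)\geq n^{-\zeta-\kappa}$ for all $\omega\in\{-1,1\}^N$ and large $n$, provided that first $q$ and then $m$ are chosen large in \eqref{eq:family}. Finally, a two-sample test would yield a test of $P=P_0$, by simulating the second sample from $P_0$.
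\end{proof}

\begin{remark}
The condition on $\cP_0$ in (i) holds for every family that depends on a parameter in a bounded subset of a Euclidean space in a way that is H\"older continuous for $\|\cdot\|_1$. Composite null hypotheses were left open in \cite{HJW}. Part (ii) requires only simulation from $Q$, so it applies to a generative model, as in \cite{Xiao}, whose law belongs to $\cP$. The tests in (ii) and (iii) keep their level without any smoothness assumption. Thinning has been used before, in a different way, to test for a homogeneous Poisson process \cite{AF}.
\end{remark}

\appendix
\section*{Appendix}
\setcounter{subsection}{0}
\setcounter{equation}{0}
\renewcommand{\thesubsection}{A.\arabic{subsection}}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection{Differences of products and kernels}

If $x$ and $x+rh$ belong to $S$, the Leibniz rule for differences reads
\begin{equation}\label{eq:leibniz}
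\Delta_h^r\prod_{i=1}^lu_i(x)=\sum_{\alpha_1+\dots+\alpha_l=r}\frac{r!}{\alpha_1!\cdots\alpha_l!}\prod_{i=1}^l(\Delta_h^{\alpha_i}u_i)\bigl(x+(\alpha_1+\dots+\alpha_{i-1})h\bigr).
\end{equation}
The coefficients add up to $l^r$. The same formula holds for differences of any order.

\begin{lemma}\label{lem:holder}
Let $0\leq\alpha,\alpha'\leq r$. If $u\in C^s(S)$, then $|\Delta_h^\alpha u|\leq C\|u\|_{C^s}|h|^{s\alpha/r}$. If $g$ satisfies (R1), then
\begin{equation}\label{eq:sup}
\bigl|(\Delta_h^\alpha\otimes\Delta_{h'}^{\alpha'})g\bigr|\leq C|h|^{s\alpha/r}|h'|^{s\alpha'/r}.
\end{equation}
If $g$ satisfies (R1) or (R2), then
\begin{equation}\label{eq:schur}
\sup_x\int_S\bigl|(\Delta_h^\alpha\otimes\Delta_{h'}^{\alpha'})g(x,y)\bigr|\,dy\leq C|h|^{s\alpha/r}|h'|^{s\alpha'/r}.
\end{equation}
\end{lemma}

\begin{proof}
Consider an iterated first difference of a $C^\beta$ function on a cube, with steps ordered so that $|v_1|\leq\dots\leq|v_l|\leq1$. Write up to $\lceil\beta\rceil-1$ of the first differences as integrals of derivatives, apply the H\"older condition to the next, and bound the others by the triangle inequality. This gives the bound $C\prod_i|v_i|^{e_i}$, where $e_1+\dots+e_j=\min(j,\beta)$ for $j\le l$.

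If $ls/r\leq\beta$, these partial sums are at least $js/r$. The numbers $\log(1/|v_i|)$ are nonnegative and nonincreasing, so summation by parts gives $\prod_i|v_i|^{e_i}\leq\prod_i|v_i|^{s/r}$. The first two assertions are the cases $(\beta,l)=(s,\alpha)$ and $(\beta,l)=(2s,\alpha+\alpha')$.

Under (R1), \eqref{eq:schur} follows from \eqref{eq:sup}. Under (R2) we have $r=1$, and the integral is at most $C$, $C|h|$, $C|h'|$ and $C(|h|\wedge|h'|)$ for the four values of $(\alpha,\alpha')$.
\end{proof}

In the remaining subsections we allow $k=0$, so that (S1) and (S2) are proved together.

\subsection{Proof of Theorem~\ref{thm:examples}(i)}

We first condition on $\nu$. Put $\bar g(x)=\int_Sg(x,y)\,dy$ and $w=e^{-\bar g}$. The total population is finite because $\bar g\le g_*<1$. Multiplying the Poisson densities of the immigrants and of the children of each point, and summing over genealogies, gives
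\begin{equation}\label{eq:forest}
f_m(x)=\frac{e^{-\int\nu}}{m!}\sum_{\mathcal F}\ \prod_{i\text{ root}}\nu(x_i)\prod_{i\to j}g(x_i,x_j)\prod_{i=1}^mw(x_i).
\end{equation}
Here $\mathcal F$ runs over the rooted forests on $\{1,\dots,m\}$, and $i\to j$ means that $j$ is a child of $i$. By \eqref{eq:schur} and \eqref{eq:leibniz}, $|\Delta_h^\alpha\bar g^{\,l}|\leq l^\alpha C^l|h|^{s\alpha/r}$ for $l\geq1$ and $\alpha\leq r$. Summing the exponential series gives $|\Delta_h^\alpha w|\leq C|h|^{s\alpha/r}$.

Fix $\bh=(h_1,\dots,h_k)$. For $1\leq i\leq k$, let $\mathcal D_i$ be the family of operators
\[
u\longmapsto|h_i|^{-s\alpha/r}(\Delta_{h_i}^\alpha u)(\cdot+lh_i),\qquad 0\leq\alpha,l\leq r,
\]
where functions vanish outside $S$. Let $\mathcal D_0=\{\Id\}$. For \emph{colors} $i,j\in\{0,\dots,k\}$, define
\[
\nu_i=\sum_{X\in\mathcal D_i}|X\nu|,\qquad w_i=\sum_{X\in\mathcal D_i}|Xw|,\qquad
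g_{ij}=\sum_{X\in\mathcal D_i,\,Y\in\mathcal D_j}|(X\otimes Y)g| .
\]
Then $\nu_0=\nu$, $w_0=w$ and $g_{00}=g$. There is a constant $C_1$, independent of $\nu$, $k$ and $\bh$, such that
\[
\int\nu_i\leq C_1\|\nu\|_{(s)},\qquad w_i\leq C_1,\qquad\sup_x\int g_{ij}(x,y)\,dy\leq C_1 .
\]
For a coloring $\phi:\{1,\dots,m\}\to\{0,\dots,k\}$, put
\[
I_m(\phi)=\sum_{\mathcal F}\int_{S^m}\prod_{i\text{ root}}\nu_{\phi(i)}(x_i)\prod_{i\to j}g_{\phi(i)\phi(j)}(x_i,x_j)\prod_{i=1}^mw_{\phi(i)}(x_i)\,dx .
\]
Let $\phi_0(i)=i$ for $i\leq k$, and $\phi_0(i)=0$ otherwise. Apply \eqref{eq:leibniz} to each product in \eqref{eq:forest}, in each of the first $k$ variables. The orders of the differences in $x_i$ add up to $r$, so the normalizations in $\mathcal D_i$ multiply to $|h_i|^{-s}$. Distinct terms of the Leibniz expansion correspond to distinct terms in the expansion of the integrand of $I_m(\phi_0)$. Therefore
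\begin{equation}\label{eq:colored}
\|\Delta_{\bh}f_m\|_1\leq(r!)^k\hs\,e^{-\int\nu}\,\frac{I_m(\phi_0)}{m!}.
\end{equation}

We bound $I_m(\phi_0)$ by a generating function. Give color $0$ the weight $z_0=z$, and each other color the weight $z_i=z'/k$. The exponential formula for labeled forests gives
\[
\Xi:=\sum_{m\geq0}\frac1{m!}\sum_\phi I_m(\phi)\prod_{i=1}^mz_{\phi(i)}=\exp\Bigl(\sum_{j=0}^k\int\nu_jt_j\Bigr).
\]
Here $t_j(x)$ is the total weight of the trees with a root of color $j$ at $x$. By induction on the height of the trees, $(t_j)$ is the increasing limit of the iterates, started from zero, of the monotone map
\begin{equation}\label{eq:fixed}
t_i(x)\longmapsto z_iw_i(x)\exp\Bigl(\sum_{j=0}^k\int g_{ij}(x,y)t_j(y)\,dy\Bigr).
\end{equation}

Since $g_*<1$, we can choose $\epsilon,\epsilon'\in(0,1)$, $z>1$ and $z'\in(0,1)$, all independent of $\nu$, $k$ and $\bh$, such that
\[
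\epsilon+C_1\epsilon'\leq a_0,\qquad z\,e^{g_*\epsilon+C_1\epsilon'}\leq1+\epsilon,\qquad z'C_1e^{3C_1}\leq\epsilon' .
\]
The bounds $t_0\leq1+\epsilon$ and $t_i\leq\epsilon'/k$, $i\geq1$, are then preserved by \eqref{eq:fixed}. Indeed, the new value of $t_0$ is at most $z\exp(-\bar g+(1+\epsilon)\bar g+C_1\epsilon')$, and the new value of $t_i$ is at most $(z'/k)C_1e^{3C_1}$. It follows that $e^{-\int\nu}\,\Xi\leq\exp(a_0\|\nu\|_{(s)})$.

There are $m!/(m-k)!\geq k!\geq(k/e)^k$ colorings that use each nonzero color exactly once. By relabeling, all of them have $I_m(\phi)=I_m(\phi_0)$. Hence $\Xi\geq z^{m-k}(z'/e)^kI_m(\phi_0)/m!$. Combining this with \eqref{eq:colored} yields
\[
\|\Delta_{\bh}f_m\|_1\leq e^{a_0\|\nu\|_{(s)}}\,z^{-m}\Bigl(\frac{r!\,ez}{z'}\Bigr)^k\hs .
\]
Taking the expectation over $\nu$ proves the claim, with $\lambda=\log z$. \qed

\subsection{Proof of Theorem~\ref{thm:examples}(ii)}

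We may assume that $g_*>0$, and the empty configuration shows that $Z\geq1$. If $|h_i|>R_0/(4r)$, then $\Delta^r_{h_i}$ has norm at most $2^r\leq C|h_i|^s$ on $L^1$. It is therefore enough to treat the case in which all $|h_i|\leq R_0/(4r)$.

Each variable occurs in $m$ factors of $f_m$. By \eqref{eq:leibniz}, $Zm!\,\Delta_{\bh}f_m$ is a combination of products whose coefficients add up to $m^{rk}$. In each product at most $rk\le rm$ factors are differenced. The other factors are evaluated at points of $S$ that have been moved by at most $R_0/4$.

Divide $S$ into $l$ cubes of side at most $R_0/2$. At least $m^2/(2l)-m/2$ pairs $\{x_i,x_j\}$ share a cube. The factor of such a pair is at most $g_*$ unless it is differenced. The undifferenced factors thus have product at most $C^mg_*^{m^2/(2l)}$. We claim that the product of the differenced factors has $L^1$ norm at most $C^m\hs$. Granting this,
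\[
\|\Delta_{\bh}f_m\|_1\leq C^mm^{rm}g_*^{m^2/(2l)}\hs\leq Be^{-m}\hs
\]
for a suitable $B$, as required.

Under (R1), the claim holds pointwise by Lemma~\ref{lem:holder}. Under (R2) we have $r=1$, so each $i\leq k$ differences exactly one factor. If this factor is $\nu(x_i)$, bound it by $C|h_i|^{1/2}$. If it is the factor of the pair $\{i,j\}$, draw an arrow from $i$ to $j$. Every vertex has at most one outgoing arrow. Hence all cycles are directed and disjoint, and they have length at least two. In each cycle, delete the arrow whose origin $i$ has the largest $|h_i|$.

In a cycle of length at least three, bound the factor of the deleted arrow by $1$. In a cycle of length two, bound the double difference by the sum of two shifted single differences belonging to the retained arrow. The retained arrows form a forest. Each retained arrow $i\to j$ carries a function of $x_j-x_i$ whose integral over $\mathbb R^d$ is at most $C|h_i|$. Integrating successively over the leaves gives the product of these numbers.

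Finally, if the arrow from $i'$ was deleted and $i$ is another vertex of its cycle, then $|h_i|\leq|h_i|^{1/2}|h_{i'}|^{1/2}$. Use this for one vertex $i$ in each cycle, and use $|h_i|\leq|h_i|^{1/2}$ for all other retained arrows. This proves the claim. \qed

\subsection{Proof of Theorem~\ref{thm:examples}(iii)}

Let $\varrho_m(x)=\det[g(x_i,x_j)]_{i,j\leq m}$. The variable $x_i$ occurs as the first argument in row $i$ and as the second argument in column $i$. Let $X_i$ and $Y_i$ shift these two occurrences by $h_i$. The difference of order $r$ in $x_i$ is
\[
(X_iY_i-\Id)^r=\sum_{\alpha_i=0}^r\binom r{\alpha_i}(X_i-\Id)^{\alpha_i}X_i^{r-\alpha_i}(Y_i-\Id)^{r-\alpha_i}.
\]
A determinant is linear in each row and in each column. Thus $\Delta_{\bh}\varrho_m$ is a combination of determinants whose coefficients add up to $2^{rk}$, and whose entries are shifted mixed differences of $g$.

By \eqref{eq:sup}, the $(i,j)$ entry has absolute value at most $Cu_iv_j$. Here $u_i=|h_i|^{s\alpha_i/r}$ and $v_i=|h_i|^{s(r-\alpha_i)/r}$ for $i\leq k$, and $u_i=v_i=1$ for $i>k$. Extracting these factors from the rows and columns and applying Hadamard's inequality gives
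\[
|\Delta_{\bh}\varrho_m|\leq C^mm^{m/2}\hs .
\]
In particular, $\sum_mz^m\|\varrho_m\|_1/m!<\infty$ for every $z>0$. The Janossy densities are therefore given by the inversion formula \cite[Section 5.4]{DVJ},
\[
f_m(x)=\sum_{l\geq m}\frac{(-1)^{l-m}}{m!\,(l-m)!}\int_{S^{l-m}}\varrho_l(x,y)\,dy .
\]
Since $\binom lm\leq2^l$ and $1\leq e^{l-m}$, we conclude that
\[
\|\Delta_{\bh}f_m\|_1\leq e^{-m}\hs\sum_{l\geq0}\frac{(2eC)^l\,l^{l/2}}{l!},
\]
and the series converges. \qed

\begin{thebibliography}{99}

\bibitem{Alpert} B. K. Alpert, A class of bases in $L^2$ for the sparse representation of integral operators, SIAM J. Math. Anal. 24 (1993) 246--262.

\bibitem{AF} R. M. Assun\c{c}\~ao, P. A. Ferrari, Detection of spatial pattern through independence of thinned processes, arXiv:math/0103104 (2001).

\bibitem{Bachmayr} M. Bachmayr, G. Dusson, C. Ortner, J. Thomas, Polynomial approximation of symmetric functions, Math. Comp. 93 (2024) 811--839.

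\bibitem{Baraud13} Y. Baraud, Estimation of the density of a determinantal process, Confluentes Math. 5 (2013) 3--21.

\bibitem{Baraud26} Y. Baraud, Robust Bayes-like estimation of the distribution of a determinantal process, arXiv:2611.09426 (2026).

\bibitem{CDVV} S.-O. Chan, I. Diakonikolas, G. Valiant, P. Valiant, Optimal algorithms for testing closeness of discrete distributions, in: Proc. 25th ACM--SIAM Symposium on Discrete Algorithms, 2014, pp. 1193--1203.

\bibitem{Cleanthous} G. Cleanthous, A. G. Georgiadis, E. Porcu, Minimax density estimation on Sobolev spaces with dominating mixed smoothness, arXiv:1906.06835 (2019).

\bibitem{DVJ} D. J. Daley, D. Vere-Jones, An Introduction to the Theory of Point Processes, Vol. I, 2nd ed., Springer, 2003.

\bibitem{DeVorePopov} R. A. DeVore, V. A. Popov, Interpolation of Besov spaces, Trans. Amer. Math. Soc. 305 (1988) 397--414.

\bibitem{DeVoreSharpley} R. A. DeVore, R. C. Sharpley, Besov spaces on domains in $\mathbb R^d$, Trans. Amer. Math. Soc. 335 (1993) 843--864.

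\bibitem{DevroyeLugosi} L. Devroye, G. Lugosi, Combinatorial Methods in Density Estimation, Springer, 2001.

\bibitem{Ding} L. Ding, L. Zou, W. Wang, S. Shahrampour, R. Tuo, High-dimensional non-parametric density estimation in mixed smooth Sobolev spaces, arXiv:2006.03696 (2020).

\bibitem{DJW} J. C. Duchi, M. I. Jordan, M. J. Wainwright, Minimax optimal procedures for locally private estimation, J. Amer. Statist. Assoc. 113 (2018) 182--201.

\bibitem{DTU} D. D\~ung, V. Temlyakov, T. Ullrich, Hyperbolic Cross Approximation, Birkh\"auser, 2018.

\bibitem{Fromont} M. Fromont, B. Laurent, P. Reynaud-Bouret, The two-sample problem for Poisson processes: adaptive tests with a nonasymptotic wild bootstrap approach, Ann. Statist. 41 (2013) 1431--1461.

\bibitem{HawkesOakes} A. G. Hawkes, D. Oakes, A cluster process representation of a self-exciting process, J. Appl. Probab. 11 (1974) 493--503.

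\bibitem{HJW} D. Huang, T. Jiang, H. Wang, Wasserstein convergence rates for empirical measures of point processes, arXiv:2604.23928 (2026).

\bibitem{IngsterKutoyants} Yu. I. Ingster, Yu. A. Kutoyants, Nonparametric hypothesis testing for intensity of the Poisson process, Math. Methods Statist. 16 (2007) 217--245.

\bibitem{Kutoyants} Yu. A. Kutoyants, Statistical Inference for Spatial Poisson Processes, Springer, 1998.

\bibitem{Lu} Y. Lu, T. Mao, J. Xu, Y. Yang, On the dimension-free approximation of deep neural networks for symmetric Korobov functions, arXiv:2511.12398 (2025).

\bibitem{NWB} J. Niles-Weed, Q. Berthet, Minimax estimation of smooth densities in Wasserstein distance, Ann. Statist. 50 (2022) 1519--1540.

\bibitem{Tsybakov} A. B. Tsybakov, Introduction to Nonparametric Estimation, Springer, 2009.

\bibitem{VV} G. Valiant, P. Valiant, An automatic inequality prover and instance optimal identity testing, SIAM J. Comput. 46 (2017) 429--455.

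\bibitem{Weimar} M. Weimar, The complexity of linear tensor product problems in (anti)symmetric Hilbert spaces, J. Approx. Theory 164 (2012) 1345--1368.

\bibitem{Xiao} S. Xiao, M. Farajtabar, X. Ye, J. Yan, L. Song, H. Zha, Wasserstein learning of deep generative point process models, in: Advances in Neural Information Processing Systems 30, 2017.

\bibitem{Yserentant} H. Yserentant, On the regularity of the electronic Schr\"odinger equation in Hilbert spaces of mixed derivatives, Numer. Math. 98 (2004) 731--759.

\end{thebibliography}
\end{document}
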